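\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\nor}{\mathbf n}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{\bf A Short Proof of Homogenization for Multi-domain Periodic Control Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barles, Briani, Chasseigne and Tchou proved the homogenization of two value functions attached to a control problem whose dynamics and costs jump across a periodic hypersurface. One of them allows all strategies on the hypersurface, the other only the regular ones. We prove both theorems by a single elementary argument. It rests on the remark that a trajectory which is admissible for one value of the slow variable becomes admissible for all nearby values once it is slightly slowed down, and that regular trajectories remain regular. No comparison or stability theorem for discontinuous equations is used, and neither is any compactness of trajectories.
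\end{abstract}

\noindent{\bf AMS Class. No}: 49L20, 49L25, 35F21, 35B27.

\section{Introduction}

Let $\R^N$ be split into two disjoint $\Z^N$-periodic open sets $\Omega_1,\Omega_2$ and their common boundary $\cH$. Given $\lambda>0$ and a small $\e>0$, we are concerned with the equations
\begin{equation}\label{eq:eps}
\lambda u_\e+H_i\Big(x,\frac x\e,Du_\e\Big)=0\quad\text{in }\e\Omega_i,\qquad i=1,2,
\end{equation}
where
\[
H_i(x,y,p):=\sup_{\alpha\in A_i}\{-b_i(x,y,\alpha)\cdot p-l_i(x,y,\alpha)\}.
\]
Barles, Briani and Chasseigne \cite{BBC1,BBC2} associated two value functions with such a problem. For $U_\e^-$, a trajectory may slide along $\e\cH$ using any mixture of the two dynamics. For $U_\e^+$, the mixture has to be \emph{regular}: neither of the two dynamics may pull away from the interface. The main result of Barles, Briani, Chasseigne and Tchou \cite[Theorems 4.5 and 5.5]{BBCT}\footnote{All references to \cite{BBCT} are to its arXiv version.} is that $U_\e^\pm$ converges locally uniformly to the solution of
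\begin{equation}\label{eq:lim}
\lambda U+\bar H^\pm(x,DU)=0\quad\text{in }\R^N,
\end{equation}
where $\bar H^\pm$ is given by a cell problem. Our purpose is to give a simpler proof of this result.

In \cite{BBCT} the two functions are treated separately. For $U_\e^-$, and for one of the two inequalities concerning $U_\e^+$, perturbed test functions are combined with the comparison theorems of \cite{BBC1,BBC2}. The remaining inequality is the hard one, because freezing the slow variable $x$ while keeping the control changes the times at which a trajectory meets the interface. It is obtained there from a family of auxiliary cell problems, built by intersecting the sets of dynamics and costs over nearby values of $x$. Their convergence relies on a stability theorem and on the closedness of the set of regular trajectories.

We keep the \emph{path} instead of the control, and run along it with the speed divided by $1+\sigma$. By convexity and controllability, this leaves room to absorb an error of order $\sigma$ in the dynamics. The path meets the interface at the same points as before. Regularity is a pair of sign conditions, so it survives division by $1+\sigma$. Hence the slow variable can be frozen at a small cost (Proposition~\ref{pro:freeze}). This one estimate gives the continuity of $\bar H^\pm$ in $x$ and both viscosity inequalities in \eqref{eq:lim}, for both signs. The convergence proof quotes only textbook facts: Filippov's selection lemma, and uniqueness for equations with a continuous coercive Hamiltonian.

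The other ingredients are known. The vanishing discount method, and the identification of a limit equation from its action on affine functions, go back to Lions, Papanicolaou and Varadhan \cite{LPV}. The control form of the cell problem is that of \cite{BBCT} and of weak KAM theory \cite{Fa}. Han and Jang \cite{HJ} freeze the slow variable along curves to obtain rates of convergence for continuous Hamiltonians. Their Lagrangian is Lipschitz in $x$, whereas ours may jump to $+\infty$ when $x$ moves. Braides, Dal Maso and Le Bris \cite{BDL} use a variational approach for finite Lagrangians with Borel potentials. Mixing a given control with one supplied by controllability is used in \cite[Lemma 7.1]{BBCT} to restore tangency. Slowing down is also akin to the classical device of multiplying a subsolution by a constant smaller than one, as in Ishii \cite{Is}. Our contribution is to observe that it removes the interface from the convergence proof.

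Among related works, Forcadel and Rao \cite{FR} study singular perturbations on multi-domains, and Barles and Chasseigne \cite{BC} extend the pde proof of homogenization to stratified problems. Imbert and Monneau \cite{IM}, and then Barles, Briani, Chasseigne and Imbert \cite{BBCI}, identify both value functions with flux-limited solutions. This offers a pde approach to $U_\e^+$ as well, but one that again requires a comparison theorem at the interface.

Section~\ref{sec:ass} contains the assumptions and definitions. Section~\ref{sec:control} introduces the control problems and proves the freezing estimate. Section~\ref{sec:hom} treats the cell problem and the convergence, and Section~\ref{sec:ex} gives an example concerning the controllability assumption. In \cite{BBCT}, $\bar H^-$ is defined through a pde. The appendix, on which the convergence proof does not depend, checks that this definition agrees with ours, again without using the results of \cite{BBC1,BBC2,BBCT}.

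\section{Assumptions and notions of solution}\label{sec:ass}

We suppose that $\cH=\partial\Omega_1=\partial\Omega_2$ is a $C^1$ hypersurface. We write $\nor_i(y)$ for the unit normal at $y\in\cH$ pointing out of $\Omega_i$, so that $\nor_2=-\nor_1$. For $i=1,2$ we make the following assumptions.

\begin{itemize}
\item[{[H0]}] $A_i$ is a compact metric space. The functions $b_i:\R^N\times\R^N\times A_i\to\R^N$ and $l_i:\R^N\times\R^N\times A_i\to\R$ are continuous and $\Z^N$-periodic in the second variable, and $|b_i|,|l_i|\le M$.
\item[{[H1]}] There is an increasing function $\omega$, with $\omega(0)=\omega(0^+)=0$, such that for all $x,z,y,\alpha$
\[
|b_i(x,y,\alpha)-b_i(z,y,\alpha)|+|l_i(x,y,\alpha)-l_i(z,y,\alpha)|\le\omega(|x-z|).
\]
\item[{[H2]}] There is $\delta>0$ such that, for all $x\in\R^N$ and $y\in\overline\Omega_i$, the set $\{(b_i,l_i)(x,y,\alpha):\alpha\in A_i\}$ is convex and $\{b_i(x,y,\alpha):\alpha\in A_i\}$ contains the closed ball $\bar B(0,\delta)$.
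\end{itemize}
In particular $\delta\le M$.

\begin{rem}
In \cite{BBCT} it is also required that $\cH$ be $W^{2,\infty}$, that $b_i$ be Lipschitz in $(x,y)$ and that $l_i$ be Lipschitz in $y$. We do not need this. The ball condition is printed there for $y\in\cH$ only, but it is used at all points, for instance in Theorems 3.2 and 4.3(iii). It has to be read as in [H2], since otherwise the result is false (Section~\ref{sec:ex}). The lattice $\Z^N$ may be replaced below by any other, such as $(2\Z)^N$.
\end{rem}

Let $A:=A_1\times A_2\times[0,1]$. For $a=(\alpha_1,\alpha_2,\mu)\in A$ we put
\[
(b,l)(x,y,a):=\begin{cases}(b_i,l_i)(x,y,\alpha_i)&\text{if }y\in\Omega_i,\\
\mu\,(b_1,l_1)(x,y,\alpha_1)+(1-\mu)\,(b_2,l_2)(x,y,\alpha_2)&\text{if }y\in\cH.\end{cases}
\]
The sets of allowed controls are $A^-(x,y):=A$ for all $y$, $A^+(x,y):=A$ for $y\notin\cH$, and
\[
A^+(x,y):=\{a\in A:\ b_i(x,y,\alpha_i)\cdot\nor_i(y)\ge0\text{ for }i=1,2\}\quad\text{for }y\in\cH.
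\]
The elements of this last set are the regular controls.

The next notions are needed only for Theorem~\ref{th:pde}. For $y\in\cH$, let
\[
H_T^\pm(x,y,q):=\max\{-b(x,y,a)\cdot q-l(x,y,a):\ a\in A^\pm(x,y),\ b(x,y,a)\cdot\nor_1(y)=0\}.
\]
These functions depend only on the tangential part of $q$. In \cite{BBCT}, $H_T^-$ is called $H_T$ and $H_T^+$ is called $H_T^{\rm reg}$. We also set $H_*=H^*=H_i$ for $y\in\Omega_i$, and $H_*=\min(H_1,H_2)$, $H^*=\max(H_1,H_2)$ for $y\in\cH$.

\begin{defi}[\cite{BBCT}]\label{def:sol}
Fix $x,p\in\R^N$ and $C\in\R$. A bounded continuous function $u$ is a subsolution of
\begin{equation}\label{eq:cellpde}
\mathbf H^\pm(x,y,Du(y)+p)=C\quad\text{in }\R^N
\end{equation}
if, for every $\phi\in C^1(\R^N)$, we have $H_*(x,y,D\phi(y)+p)\le C$ at the local maximum points of $u-\phi$, and $H_T^\pm(x,y,D\phi(y)+p)\le C$ at the local maximum points of $(u-\phi)|_\cH$. It is a supersolution if $H^*(x,y,D\phi(y)+p)\ge C$ at the local minimum points of $u-\phi$. It is a solution if it is both.
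\end{defi}

\section{The control problems for fixed $\e$}\label{sec:control}

\subsection{The value functions}

As in \cite{BBCT}, we define
\[
U_\e^\pm(x):=\inf\int_0^\infty l\Big(X,\frac X\e,a\Big)e^{-\lambda s}\,ds.
\]
The infimum is over Lipschitz curves $X$ with $X(0)=x$ and measurable controls $a$ such that $\dot X=b(X,X/\e,a)$ and $a\in A^\pm(X,X/\e)$ almost everywhere.

\emph{From now on one of the two signs is fixed, and we usually omit it.} We eliminate the control by setting
\[
L(x,y,v):=\min\{l(x,y,a):\ a\in A^\pm(x,y),\ b(x,y,a)=v\},\qquad\min\emptyset:=+\infty.
\]
Since $A$ is compact, $L$ is lower semicontinuous on each of the sets $\{y\in\Omega_1\}$, $\{y\in\Omega_2\}$ and $\{y\in\cH\}$, so it is a Borel function. It is periodic in $y$, and
\begin{equation}\label{eq:L}
|v|\le\delta\quad\Longrightarrow\quad L(x,y,v)<\infty\quad\Longrightarrow\quad|v|\le M\ \text{ and }\ |L(x,y,v)|\le M.
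\end{equation}
To check the first implication for $y\in\cH$, choose $i$ with $v\cdot\nor_i(y)\ge0$. Then use the velocity $v$ on side $i$, with weight one, and the velocity $0$ on the other side. This control is regular.

We have
\begin{equation}\label{eq:U}
U_\e(x)=\inf_{X(0)=x}\int_0^\infty L\Big(X,\frac X\e,\dot X\Big)e^{-\lambda s}\,ds,
\end{equation}
where, as everywhere below, the infimum is over Lipschitz curves. Indeed, along a curve of finite cost the minimizing control can be chosen measurably by Filippov's lemma \cite[Section 8.2]{AF}. This lemma says that if $g(s,a)$ is measurable in $s$ and continuous in $a\in A$, and $0\in g(s,A)$ a.e., then $g(s,a(s))=0$ a.e.\ for some measurable $a(\cdot)$. We take $g=|b-\dot X|+|l-L|$, and add the negative parts of the $b_i\cdot\nor_i$ when the sign is $+$ and $X(s)\in\e\cH$. For the same reason, all the infima below can equally be written over controlled trajectories.

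\subsection{Dynamic programming}

The following standard lemma will serve both for $U_\e$ and for the cell problem.

\begin{lem}\label{lem:dpp}
Let $F:\R^N\times\R^N\to\R\cup\{+\infty\}$ be a Borel function. Suppose that $F(y,v)$ is finite for $|v|\le\delta$, infinite for $|v|>M$, and that $|F|\le K$ wherever $F$ is finite. For $\rho>0$ let
\[
W(y):=\inf_{Y(0)=y}\int_0^\infty F(Y,\dot Y)e^{-\rho s}\,ds.
\]
Then $|\rho W|\le K$, the function $W$ is $2K/\delta$-Lipschitz, and for all $y\in\R^N$ and $t\ge0$
\begin{equation}\label{eq:dpp}
\Big|\rho t\,W(y)-\inf_{Y(0)=y}\Big\{\int_0^tF(Y,\dot Y)\,ds+W(Y(t))-W(y)\Big\}\Big|\le2K\Big(1+\frac M\delta\Big)\rho t^2.
\end{equation}
\end{lem}

\begin{proof}
Constant curves have finite cost, so $|\rho W|\le K$. Cutting and concatenating curves at time $t$ gives the dynamic programming principle, which we write as
\[
0=\inf_{Y(0)=y}\Big\{\int_0^t\big(F(Y,\dot Y)-\rho W(y)\big)e^{-\rho s}\,ds+e^{-\rho t}\big(W(Y(t))-W(y)\big)\Big\}.
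\]
Going from $y$ to $z$ along a segment in time $t=|y-z|/\delta$, we get $W(y)\le Kt+e^{-\rho t}W(z)\le W(z)+2Kt$. This is the Lipschitz bound. Finally, curves of finite cost are $M$-Lipschitz. Replacing both exponentials by $1$ therefore changes the expression in braces by at most $\rho t\,(2Kt+2KMt/\delta)$, which gives \eqref{eq:dpp}.
\end{proof}

\subsection{Slowing down the trajectories}

\begin{lem}\label{lem:slow}
Under {\rm[H0]--[H2]}, if $\sigma>0$ and $\omega(|x-z|)\le\delta\sigma$, then for all $y,v\in\R^N$
\[
(1+\sigma)\,L\Big(z,y,\frac v{1+\sigma}\Big)\le L(x,y,v)+2M\sigma.
\]
\end{lem}

\begin{proof}
We first note that if $y\in\overline\Omega_i$, $\alpha\in A_i$ and $|w-b_i(z,y,\alpha)|\le\delta\sigma$, then some $\alpha'\in A_i$ satisfies
\begin{equation}\label{eq:mix}
(1+\sigma)\,b_i(z,y,\alpha')=w,\qquad(1+\sigma)\,l_i(z,y,\alpha')\le l_i(z,y,\alpha)+M\sigma.
\end{equation}
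Indeed, by controllability $w=b_i(z,y,\alpha)+\sigma b_i(z,y,\beta)$ for some $\beta\in A_i$. By convexity we may mix $\alpha$ and $\beta$ with the weights $1/(1+\sigma)$ and $\sigma/(1+\sigma)$.

Now suppose that $L(x,y,v)$ is finite, and attained at $a=(\alpha_1,\alpha_2,\mu)$. For each $i$ such that $y\in\overline\Omega_i$, replace $\alpha_i$ by the control $\alpha_i'$ that \eqref{eq:mix} gives for $\alpha=\alpha_i$ and $w=b_i(x,y,\alpha_i)$. Keep $\mu$ unchanged, and call $a'$ the new control. Since $b_i(z,y,\alpha_i')$ is a positive multiple of $b_i(x,y,\alpha_i)$, we have $a'\in A^\pm(z,y)$. Moreover
\[
(1+\sigma)\,b(z,y,a')=v,\qquad(1+\sigma)\,l(z,y,a')\le l(x,y,a)+\delta\sigma+M\sigma,
\]
and $\delta\le M$.
\end{proof}

For a continuous map $\xi:\R^N\to\R^N$, which prescribes the slow variable as a function of the fast one, we set
\[
m_\xi(T,y,p):=\inf_{Y(0)=y}\int_0^T\big(L(\xi(Y),Y,\dot Y)+p\cdot\dot Y\big)\,ds.
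\]
This is finite by \eqref{eq:L}. The choice $\xi(y)=\e y$ corresponds to the original problem in the fast variable. The choice $\xi\equiv x$ is the frozen problem, for which we write $m_x$.

\begin{pro}\label{pro:freeze}
Under {\rm[H0]--[H2]}, if $r>0$ and $|\xi-\zeta|\le r$ on $\bar B(y,MT)$, then
\[
|m_\xi(T,y,p)-m_\zeta(T,y,p)|\le\frac{3M}\delta(1+|p|)\,\omega(r)\,T.
\]
\end{pro}

\begin{proof}
Let $\sigma:=\omega(r)/\delta$ and $T':=T/(1+\sigma)$. A curve $Y$ of finite cost for $m_\xi(T,y,p)$ stays in $\bar B(y,MT)$. We use $s\mapsto Y(s/(1+\sigma))$ as a competitor for $m_\zeta$. By a change of variable and Lemma~\ref{lem:slow},
\begin{align*}
m_\zeta(T,y,p)&\le\int_0^{T'}\Big((1+\sigma)L\Big(\zeta(Y),Y,\frac{\dot Y}{1+\sigma}\Big)+p\cdot\dot Y\Big)ds\\
&\le\int_0^{T'}\big(L(\xi(Y),Y,\dot Y)+p\cdot\dot Y\big)\,ds+2M\sigma T.
\end{align*}
Since $T-T'\le\sigma T$, extending the last integral to $[0,T]$ changes it by at most $M(1+|p|)\sigma T$. It remains to take the infimum over $Y$, and to exchange $\xi$ and $\zeta$.
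\end{proof}

\section{The homogenization result for $U_\e^-$ and $U_\e^+$}\label{sec:hom}

\subsection{The cell problem}

\begin{theo}\label{th:cell}
Under {\rm[H0]--[H2]}, for all $x,p\in\R^N$ there is exactly one constant $\bar H=\bar H^\pm(x,p)$ for which some Lipschitz periodic function $V=V^\pm$ satisfies
\begin{equation}\label{eq:cell}
V(y)=\inf_{Y(0)=y}\Big\{\int_0^T\big(L(x,Y,\dot Y)+p\cdot\dot Y+\bar H\big)\,ds+V(Y(T))\Big\}
\end{equation}
for all $y\in\R^N$ and $T\ge0$. Moreover, with $\osc V:=\max V-\min V$,
\begin{equation}\label{eq:erg}
|m_x(T,y,p)+T\bar H(x,p)|\le\osc V,\qquad\text{so that}\qquad\bar H(x,p)=-\lim_{T\to\infty}\frac{m_x(T,y,p)}T.
\end{equation}
\end{theo}

\begin{proof}
We apply Lemma~\ref{lem:dpp} to $F(y,v)=L(x,y,v)+p\cdot v$, with $K=M(1+|p|)$. The resulting functions $W_\rho$ are periodic and equi-Lipschitz, and $|\rho W_\rho|\le K$. Along a sequence $\rho\to0$, $W_\rho-W_\rho(0)$ thus converges uniformly to a Lipschitz periodic function $V$, and $\rho W_\rho$ converges uniformly to a constant $-\bar H$. The limit of \eqref{eq:dpp}, with $t=T$ fixed, is \eqref{eq:cell}. Any pair $(V,\bar H)$ satisfying \eqref{eq:cell} satisfies \eqref{eq:erg}, and this determines $\bar H$.
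\end{proof}

For the sign $+$, \eqref{eq:cell} is the definition of the effective Hamiltonian in \cite[Theorem 5.1]{BBCT}. For the sign $-$, the next statement shows that we recover the constant of \cite[Theorem 4.1]{BBCT}. It is proved in the appendix.

\begin{theo}\label{th:pde}
Under {\rm[H0]--[H2]}, $V^\pm$ is a solution of \eqref{eq:cellpde} with $C=\bar H^\pm(x,p)$. For the sign $-$, no other value of $C$ admits a Lipschitz periodic solution.
\end{theo}

\subsection{Properties of $\bar H^\pm$}

\begin{pro}\label{pro:H}
Under {\rm[H0]--[H2]}, for all $x,z,p,q\in\R^N$:
\begin{itemize}
\item[(i)] $|\bar H(x,p)-\bar H(z,p)|\le\frac{3M}\delta(1+|p|)\,\omega(|x-z|)$;
\item[(ii)] $|\bar H(x,p)-\bar H(x,q)|\le M|p-q|$;
\item[(iii)] $\delta|p|-M\le\bar H(x,p)\le M(1+|p|)$.
\end{itemize}
\end{pro}

\begin{proof}
We use the limit formula in \eqref{eq:erg}. Then (i) is Proposition~\ref{pro:freeze} for two constant maps. Item (ii) and the upper bound in (iii) hold because $|\dot Y|\le M$ and $|L|\le M$ along curves of finite cost. For the lower bound, take a constant velocity $v$ with $|v|=\delta$ and $p\cdot v=-\delta|p|$.
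\end{proof}

We recall a classical fact (see \cite[Chapter 2]{Ba}). If $G$ is bounded and uniformly continuous on $\R^N\times\bar B(0,R)$ for every $R$, and $G(x,p)\to+\infty$ as $|p|\to\infty$ uniformly in $x$, then $\lambda u+G(x,Du)=0$ has at most one bounded continuous viscosity solution in $\R^N$. By Proposition~\ref{pro:H}, this applies to \eqref{eq:lim}.

\subsection{The convergence result}

\begin{theo}\label{th:main}
Under {\rm[H0]--[H2]}, and for each of the two signs, $U_\e^\pm$ converges locally uniformly in $\R^N$, as $\e\to0$, to the unique bounded continuous viscosity solution of \eqref{eq:lim}.
\end{theo}

\begin{proof}
By \eqref{eq:U} and Lemma~\ref{lem:dpp}, applied with $F(x,v)=L(x,x/\e,v)$, $\rho=\lambda$ and $K=M$, the functions $U_\e$ are equi-bounded and equi-Lipschitz. By the Ascoli--Arzel\`a theorem and uniqueness, it suffices to show that any locally uniform limit $U$ along a sequence $\e\to0$ solves \eqref{eq:lim}. Fix $\phi\in C^1(\R^N)$ and $x\in\R^N$, and let $p:=D\phi(x)$. Below, $o(t)$ refers to $t\to0$ and is uniform in $\e$.

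\medskip\noindent{\bf Step 1: affine terminal cost.} For $t>0$ let
\[
I_\e(t):=\inf_{X(0)=x}\Big\{\int_0^tL\Big(X,\frac X\e,\dot X\Big)ds+p\cdot(X(t)-x)\Big\}.
\]
Writing $X(s)=\e Y(s/\e)$, we see that $I_\e(t)=\e\,m_\xi(t/\e,x/\e,p)$ with $\xi(y)=\e y$. On $\bar B(x/\e,Mt/\e)$ we have $|\xi-x|\le Mt$. Hence Proposition~\ref{pro:freeze} and \eqref{eq:erg} give
\begin{equation}\label{eq:I}
|I_\e(t)+t\bar H(x,p)|\le\frac{3M}\delta(1+|p|)\,\omega(Mt)\,t+\e\osc V=o(t)+\e\osc V.
\end{equation}

\noindent{\bf Step 2: the viscosity inequalities.} Suppose that $U-\phi$ has a local maximum at $x$. Then $U(z)-U(x)\le p\cdot(z-x)+o(t)$ for $z\in\bar B(x,Mt)$. This ball contains $X(t)$ for every curve of finite cost starting at $x$. So \eqref{eq:dpp} yields
\[
\lambda t\,U_\e(x)\le I_\e(t)+2\max_{\bar B(x,Mt)}|U_\e-U|+o(t).
\]
We insert \eqref{eq:I}, let $\e\to0$, divide by $t$ and let $t\to0$. The result is $\lambda U(x)+\bar H(x,p)\le0$.

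At a local minimum we have instead $U(z)-U(x)\ge p\cdot(z-x)-o(t)$, and \eqref{eq:dpp} yields
\[
\lambda t\,U_\e(x)\ge I_\e(t)-2\max_{\bar B(x,Mt)}|U_\e-U|-o(t).
\]
The same limits give $\lambda U(x)+\bar H(x,p)\ge0$.
\end{proof}

\section{The controllability assumption: a 1-D example}\label{sec:ex}

Controllability on $\cH$ alone does not imply homogenization. Take $\Omega_1=(0,\frac12)+\Z$, $\Omega_2=(\frac12,1)+\Z$, $A_i=[-1,1]$ and
\[
b_i(x,y,\alpha)=\alpha\cos^2(2\pi y),\qquad l_i(x,y,\alpha)=\sin(2\pi y).
\]
The data are smooth, the convexity condition holds, and the ball condition holds on $\cH=\frac12\Z$ with $\delta=1$. However, by Gronwall's lemma, a trajectory starting at $\e/4$ or at $3\e/4$ cannot move. Thus $U_\e^\pm(\e/4)=1/\lambda$ and $U_\e^\pm(3\e/4)=-1/\lambda$, which excludes locally uniform convergence to a continuous function.

\section{Appendix -- The pde form of the cell problems}

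We prove Theorem~\ref{th:pde}. The point $x$ is fixed and dropped from the notation. Replacing $l_i$ by $l_i+p\cdot b_i$ and enlarging $M$, we may suppose that $p=0$. We write $m(T,y)$ for $m_x(T,y,0)$.

Let $S$ be one of the three sets $\Omega_1,\Omega_2,\cH$. For $y\in\overline S$ we define
\begin{align*}
K_S(y)&:=\{(b_i,l_i)(y,\alpha):\ \alpha\in A_i\}&&\text{if }S=\Omega_i,\\
K_S(y)&:=\{(b,l)(y,a):\ a\in A^\pm(y),\ b(y,a)\cdot\nor_1(y)=0\}&&\text{if }S=\cH.
\end{align*}
The maximum of $-v\cdot q-c$ over $(v,c)\in K_S(y)$ is $H_i(y,q)$ in the first case and $H_T^\pm(y,q)$ in the second. Every vector counts as tangent to $\Omega_i$. Slowing down also allows us to move the fast variable within $S$.

\begin{lem}\label{lem:move}
Let $y\in\overline S$, $(v,c)\in K_S(y)$ and $\sigma>0$. Suppose that $y'\in S$, that $v'$ is tangent to $S$ at $y'$, and that $(y',v')$ is close enough to $(y,v)$. Then $\frac1{1+\sigma}(v',c')\in K_S(y')$ for some $c'\le c+2M\sigma$.
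\end{lem}

\begin{proof}
For $S=\Omega_i$, use \eqref{eq:mix} at $y'$ with $w=v'$, and the continuity of $b_i$ and $l_i$.

For $S=\cH$, let $(v,c)$ come from $(\alpha_1,\alpha_2,\mu)$, and let $v_i:=b_i(y,\alpha_i)$. Choose an orthogonal map $R$ with $R\nor_1(y)=\nor_1(y')$, tending to the identity as $y'\to y$. The vectors $w_i:=v'+R(v_i-v)$ are close to $v_i$, and
\[
\mu w_1+(1-\mu)w_2=v',\qquad w_i\cdot\nor_i(y')=v_i\cdot\nor_i(y).
\]
It suffices to apply \eqref{eq:mix} at $y'$ to $\alpha_i$ and $w_i$, and to keep $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pde}]
The first two steps are the usual passage from dynamic programming to viscosity inequalities; compare \cite{BBC1}.

\medskip\noindent{\bf Step 1: $V$ is a subsolution.} Let $y\in\overline S$ and $(v,c)\in K_S(y)$. Suppose that $\gamma$ is a $C^1$ curve with $\gamma(0)=y$ and $\dot\gamma(0)=v$, and that $\gamma(t)\in S$ and $(V-\phi)(\gamma(t))\le(V-\phi)(y)$ for small $t>0$. We use $s\mapsto\gamma(s/(1+\sigma))$ in \eqref{eq:cell}, with $T=(1+\sigma)t$. By Lemma~\ref{lem:move}, for small $t$,
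\[
\phi(y)-\phi(\gamma(t))\le V(y)-V(\gamma(t))\le t\big(c+2M\sigma+(1+\sigma)\bar H\big).
\]
Dividing by $t$, and letting $t\to0$ and then $\sigma\to0$, we obtain
\begin{equation}\label{eq:dir}
-v\cdot D\phi(y)-c\le\bar H.
\end{equation}
If $y\in S$ is a local maximum point of $(V-\phi)|_S$, such a curve exists for every $(v,c)\in K_S(y)$. This proves the inequalities in $\Omega_1$ and $\Omega_2$, and the tangential one.

Now let $y\in\cH$ be a local maximum point of $V-\phi$ in $\R^N$. Let $q:=D\phi(y)$, and let $(v_i,c_i)\in K_{\Omega_i}(y)$ realize $H_i(y,q)$. If $v_i\cdot\nor_i(y)<0$ for some $i$, then $\gamma(t)=y+tv_i$ enters $\Omega_i$, and \eqref{eq:dir} gives $H_i(y,q)\le\bar H$. Otherwise some convex combination of the two pairs is tangent and regular, so $H_*(y,q)\le H_T^\pm(y,q)\le\bar H$.

\medskip\noindent{\bf Step 2: $V$ is a supersolution.} Note that $H^*(y,q)=\max_{a\in A}\{-b(y,a)\cdot q-l(y,a)\}$ and that $H^*$ is upper semicontinuous. Let $V-\phi$ have a local minimum at $y$. For small $T$, uniformly over curves of finite cost starting at $y$,
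\[
\int_0^TL(Y,\dot Y)\,ds+V(Y(T))-V(y)\ge\int_0^T\big(L(Y,\dot Y)+D\phi(Y)\cdot\dot Y\big)ds\ge-TH^*(y,D\phi(y))-o(T).
\]
The infimum of the left-hand side is $-T\bar H$. Hence $H^*(y,D\phi(y))\ge\bar H$.

\medskip\noindent{\bf Step 3: if \eqref{eq:cellpde} has a Lipschitz periodic subsolution $u$, then $C\ge\bar H$.} Let $Y$ have finite cost on $[0,T]$. For almost every $t$, both $Y$ and $u\circ Y$ are differentiable at $t$, the number $c:=L(Y(t),\dot Y(t))$ is finite, and $t$ is not one of the countably many isolated points of $Y^{-1}(\cH)$. Fix such a $t$, and let $S$ be the set containing $y:=Y(t)$. Then $v:=\dot Y(t)$ is tangent to $S$, so $(v,c)\in K_S(y)$. We claim that
\begin{equation}\label{eq:along}
-(u\circ Y)'(t)\le c+C.
\end{equation}
If $N=1$ and $S=\cH$, then $v=0$ and this follows directly from the tangential inequality. Otherwise, parametrize $S$ near $y$ by a translation or a $C^1$ graph $\psi$, with $\psi(0)=y$, and write $v=D\psi(0)e$. Wherever the Lipschitz function $w:=u\circ\psi$ is differentiable, it is touched from above by a $C^1$ function. So the subsolution inequality on $S$ and Lemma~\ref{lem:move}, with $y'=\psi(z)$ and $v'=D\psi(z)e$, give
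\[
-Dw(z)\cdot e\le k_\sigma:=c+2M\sigma+(1+\sigma)C\quad\text{for a.e.\ }z\text{ near }0.
\]
By mollification, $w(0)-w(se)\le sk_\sigma$ for small $s>0$. Since $\psi(se)=Y(t+s)+o(s)$ and $u$ is Lipschitz, \eqref{eq:along} follows by letting $s\to0$ and then $\sigma\to0$.

Integrating \eqref{eq:along} and taking the infimum over $Y$, we get $m(T,\cdot)+CT\ge-\osc u$. By \eqref{eq:erg}, $C\ge\bar H$.

\medskip\noindent{\bf Step 4: if \eqref{eq:cellpde} has a periodic supersolution $u$, then $C\le\bar H^-$.} Here the sign is $-$. We use the classical criterion for weakly decreasing systems \cite[Chapter 4]{CLSW}, which reads as follows. Let $\Gamma$ be a bounded upper semicontinuous set-valued map on $\R^d$ with nonempty compact convex values, and let $f:\R^d\to\R$ be continuous. Suppose that $\min_{g\in\Gamma(z)}g\cdot D\varphi(z)\le0$ whenever $\varphi$ is smooth and $f-\varphi$ has a local minimum at $z$. Then from every point starts a solution of $\dot Z\in\Gamma(Z)$ with $f(Z(T))\le f(Z(0))$ for all $T\ge0$.

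On $\R^N\times\R$ we take
\[
\Gamma(y,\eta):=\{(b(y,a),l(y,a)+C):\ a\in A\},\qquad f(y,\eta):=u(y)+\eta.
\]
The map $\Gamma$ has the required properties by [H0] and [H2], since on $\cH$ it is the convex hull of its limits from the two sides. At a local minimum of $f-\varphi$ we have $\partial_\eta\varphi=1$, so the minimum in the criterion equals $C-H^*(y,D_y\varphi)\le0$. The solution $(Y,\eta)$ starting at $(y,0)$ satisfies $\dot\eta\ge L(Y,\dot Y)+C$ a.e. Therefore
\[
m(T,y)+CT\le\eta(T)\le u(y)-u(Y(T))\le\osc u,
\]
and $C\le\bar H^-$ by \eqref{eq:erg}.
\end{proof}

\end{document}
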